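# Fractal local smoothing for radial waves via the Poisson kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltran, Roos, Rutar and Seeger found the sharp exponent in the $L^p$ local smoothing estimate for radial waves with times restricted to an arbitrary set $E\subset[1,2]$. We give a short proof of their theorem, including sharpness. Every frequency-localized radial wave is a superposition of time translates of one explicit wave, the Poisson kernel at complex time. The upper and lower bounds then both follow from Hölder's inequality. The proof uses no Bessel functions, stationary phase, dyadic decomposition or interpolation of operators. It also determines the operator norm up to a constant factor for every finite set of times.

## 1. Introduction

Fix $d\ge2$, $2\le p<\infty$ and a nonzero $\varphi\in C_c^\infty((0,\infty))$. (For $d=1$ see Remark 2.) With $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$, let $U_t=e^{it\sqrt{-\Delta}}$ and $P_j$ be the Fourier multiplier operators on $\mathbb R^d$ with symbols $e^{it|\xi|}$ and $\varphi(2^{-j}|\xi|)$. Put

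$$
a=\frac{d-1}{2},\qquad \alpha=a(p-2),\qquad \langle t\rangle=1+|t|.
$$

In the notation of [1], $\alpha=ps_p$. Constants implicit in $\lesssim$ and $\approx$ depend only on $d$, $p$ and $\varphi$.

Let $N(X,\delta)$ be the least number of closed intervals of length $\delta$ that cover $X$. For nonempty $E\subset[1,2]$, define

$$
M_\delta(E)=\sup_{\delta\le|I|\le1}|I|^{-\alpha}N(E\cap I,\delta),
\qquad
\nu_E^\sharp(\alpha)=\limsup_{\delta\to0}\frac{\log M_\delta(E)}{\log(1/\delta)},
$$

where $I$ ranges over intervals. A *$2^{-j}$-discretization* of $E$ is a maximal $2^{-j}$-separated subset of $E$.

**Theorem 1** (Beltran–Roos–Rutar–Seeger [1, Theorem 1.1]). *Let $E\subset[1,2]$ be nonempty. For every $\varepsilon>0$ there is a constant $C$ such that*

$$
\Big(\sum_{t\in E_j}\|U_tP_jf\|_p^p\Big)^{1/p}\le C\,2^{j(\frac1p\nu_E^\sharp(\alpha)+\varepsilon)}\|f\|_p
$$

*for all $j\ge1$, all $2^{-j}$-discretizations $E_j$ of $E$, and all radial $f\in L^p(\mathbb R^d)$. The exponent is sharp: for $\varepsilon<0$ there is no such constant.*

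### Previous work

The case $E=[1,2]$ is due to Müller and Seeger [7]; see also Colzani, Cominardi and Stempak [2]. For general $E$, the only proof I know is that of [1]; see also the survey [9]. It runs as follows.

- The upper bound imports two results from [7]: a pointwise estimate for an oscillatory integral containing a product of two Bessel functions, and an $L^p$ estimate on the region $|x|\ge20$.
- The remaining region is decomposed dyadically in both radial variables, giving four kinds of terms that are estimated separately. This settles $p<2d/(d-1)$, with a logarithmic loss.
- Larger $p$ are reached by interpolation with a fixed-time $L^\infty$ bound.
- For sharpness, Bessel asymptotics split a focusing wave into a main term and two error terms. These are compared on thin annuli with the help of a large auxiliary parameter.

As noted in [1], for $p\ge 2d/(d-1)$ the upper bound also follows from Sogge's local smoothing conjecture. That conjecture was proved for $d=2$ by Guth, Wang and Zhang [5], and a proof in all dimensions was recently announced by OpenAI [8]; see the exposition [11]. These results are far deeper than Theorem 1, and we do not use them.

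### What is new

We replace all four steps above by one argument, which treats all $p$ at once. Its only input beyond elementary Fourier analysis is the formula for the Poisson kernel. The argument gives a more precise result. For a finite set $T\subset\mathbb R$, define

$$
A_j(T)=\sup_{\substack{f\text{ radial}\\ \|f\|_p=1}}\ \sum_{t\in T}\|U_tP_jf\|_p^p,
\qquad
W_\delta(T)=\sup_{s\in\mathbb R}\ \sum_{t\in T}\Big(\frac{\delta+|s|}{\delta+|t-s|}\Big)^{\alpha}.
$$

**Theorem 2.** *For every $j\in\mathbb Z$ and every finite $T\subset\mathbb R$,*

$$
A_j(T)\approx W_{2^{-j}}(T).
$$

There is no $\varepsilon$-loss or logarithmic loss here, and the times need not be separated or lie in $[1,2]$. We prove Theorem 2 in Sections 2 and 3. A short count in Section 4 then gives Theorem 1. We make no claim about the conjecture in [1] for nonradial functions.

Several ingredients have precedents. Synthesizing multipliers from a semigroup at complex time is a standard device in spectral multiplier theory; see Galé and Pytlik [3] and, for the Poisson kernel and wave operators, Kriegler [6]. Garrigós and Seeger [4] compare $L^p$ norms of radial kernels with power-weighted norms on the line, using Bessel functions. Estimates (6) and (7) below are in that spirit. As in [1], our test function is a focusing wave. We bound it from below by a classical duality argument.

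## 2. One explicit wave

For $z>0$, the inverse Fourier transform of $e^{-z|\xi|}$ is the Poisson kernel

$$
c_d\,z\,(z^2+|x|^2)^{-(d+1)/2},\qquad c_d>0
$$

(see [10, Chapter I, Theorem 1.14]). The identity extends to $\operatorname{Re}z>0$, because there $z^2+|x|^2\notin(-\infty,0]$ and both sides are holomorphic in $z$.

Take $z=1-it$, and define the radial function $k_t$ by

$$
\widehat{k_t}(\xi)=e^{(it-1)|\xi|},\qquad t\in\mathbb R.
$$

With $r=|x|$ we have $z^2+r^2=(1-i(t+r))(1-i(t-r))$. Therefore

$$
|k_t(x)|\approx\frac{\langle t\rangle}{\langle |t|+r\rangle^{a+1}\,\langle |t|-r\rangle^{a+1}}. \tag{1}
$$

**Lemma 3.** *Uniformly in $x\in\mathbb R^d$ and $t\in\mathbb R$,*

$$
\int_{\mathbb R}\langle s\rangle^a|k_s(x)|\,ds\lesssim1,
\qquad
\|k_t\|_1\lesssim\langle t\rangle^{a}, \tag{2}
$$

*and, with $p'=p/(p-1)$,*

$$
\|k_t\|_p^p\lesssim\langle t\rangle^{-\alpha},
\qquad
\|k_t\|_{p'}^p\lesssim\langle t\rangle^{\alpha}. \tag{3}
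$$

*Proof.* Since $\langle|t|+r\rangle\ge\langle t\rangle$, formula (1) gives

$$
\langle t\rangle^a|k_t(x)|\lesssim\langle|t|-r\rangle^{-a-1}.
$$

Because $a>0$, the right side has uniformly bounded integral in $t$, and also in $r$. Integrating in $t$ gives the first bound in (2).

On the ball $r\le2\langle t\rangle$ we have $r^{d-1}\lesssim\langle t\rangle^{2a}$. Integrating in $r$ shows that this ball contributes $O(\langle t\rangle^a)$ to $\|k_t\|_1$. Outside the ball, (1) gives $|k_t(x)|\lesssim\langle t\rangle r^{-d-1}$, which contributes $O(1)$. This proves the second bound in (2).

The displayed inequality also gives $\|k_t\|_\infty\lesssim\langle t\rangle^{-a}$. Hence

$$
\|k_t\|_q\le\|k_t\|_1^{1/q}\|k_t\|_\infty^{1-1/q}\lesssim\langle t\rangle^{a(2/q-1)},\qquad 1\le q\le\infty.
$$

Taking $q=p$ and $q=p'$ gives (3). ∎

We shall use Parseval's formula in polar coordinates. If $u,v\in L^2$ have Fourier transforms $G(|\xi|)$ and $H(|\xi|)$, then

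$$
\int_{\mathbb R^d}uv\,dx=\kappa\int_0^\infty G(\rho)H(\rho)\rho^{d-1}\,d\rho,
\qquad \kappa=(2\pi)^{-d}|S^{d-1}|. \tag{4}
$$

Extend $\varphi$ by zero to $\mathbb R$, and define a Schwartz function $\psi$ on $\mathbb R$ by

$$
\widehat\psi(\rho)=(2\pi\kappa)^{-1}e^{2\rho}\rho^{1-d}\varphi(\rho).
$$

**Lemma 4.** *Let $f$ be a radial Schwartz function. Put $h(s)=\int_{\mathbb R^d} k_sf\,dx$ and $g=\psi*h$. Then for all $t\in\mathbb R$,*

$$
U_tP_0f=\int_{\mathbb R}g(s)\,k_{t-s}\,ds. \tag{5}
$$

*Proof.* Write $\widehat f(\xi)=F(|\xi|)$. By (4),

$$
h(s)=\kappa\int_0^\infty e^{is\rho}e^{-\rho}F(\rho)\rho^{d-1}\,d\rho.
$$

Convolution with $\psi$ multiplies $e^{is\rho}$ by $\widehat\psi(\rho)$, so

$$
g(s)=\frac1{2\pi}\int_0^\infty e^{is\rho}e^{\rho}\varphi(\rho)F(\rho)\,d\rho.
$$

Thus $g$ is a Schwartz function with $\widehat g(\rho)=e^\rho\varphi(\rho)F(\rho)$. By (2), the integral in (5) converges absolutely in $L^1(\mathbb R^d)$. Its Fourier transform is

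$$
e^{(it-1)|\xi|}\,\widehat g(|\xi|)=e^{it|\xi|}\varphi(|\xi|)\widehat f(\xi),
$$

as required. ∎

## 3. Proof of Theorem 2

The dilation $f\mapsto f(2^{-j}\,\cdot)$ shows that $A_j(T)=A_0(2^jT)$. Likewise $W_{2^{-j}}(T)=W_1(2^jT)$. So we may assume $j=0$, and we must show that

$$
A_0(T)\approx W:=\sup_{s\in\mathbb R}\ \langle s\rangle^\alpha\sum_{t\in T}\langle t-s\rangle^{-\alpha}.
$$

### Upper bound

Each $U_tP_0$ is convolution with a Schwartz function, so it is bounded on $L^p$. By density we may therefore take $f$ radial and Schwartz. Let $g$ and $h$ be as in Lemma 4. We use Hölder's inequality twice, in the form

$$
\Big(\int|u|\,d\mu\Big)^p\le\Big(\int d\mu\Big)^{p-1}\int|u|^p\,d\mu.
$$

First apply it to (5), with $u(s)=g(s)\langle t-s\rangle^{-a}$ and $d\mu=\langle t-s\rangle^a|k_{t-s}(x)|\,ds$. This measure has mass $O(1)$ by (2), so

$$
|U_tP_0f(x)|^p\lesssim\int_{\mathbb R}|g(s)|^p\langle t-s\rangle^{a-ap}|k_{t-s}(x)|\,ds.
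$$

Integrate in $x$ and use $\|k_{t-s}\|_1\lesssim\langle t-s\rangle^a$. Since $2a-ap=-\alpha$,

$$
\|U_tP_0f\|_p^p\lesssim\int_{\mathbb R}|g(s)|^p\langle t-s\rangle^{-\alpha}\,ds. \tag{6}
$$

Next apply it to $h(s)=\int k_sf\,dx$, with $u=f$ and $d\mu=|k_s(x)|\,dx$. This measure has mass $O(\langle s\rangle^a)$. Since $a(p-1)-\alpha=a$, the first bound in (2) gives

$$
\int_{\mathbb R}|h(s)|^p\langle s\rangle^{-\alpha}\,ds
\lesssim\int_{\mathbb R^d}|f(x)|^p\int_{\mathbb R}\langle s\rangle^a|k_s(x)|\,ds\,dx
\lesssim\|f\|_p^p. \tag{7}
$$

The same bound holds for $g=\psi*h$. Indeed, the weight $w(s)=\langle s\rangle^{\alpha/p}$ satisfies $w(s')\le w(s)w(s-s')$, so $|g|/w\le(w|\psi|)*(|h|/w)$. Hence

$$
\|g/w\|_p\le\|w\psi\|_1\,\|h/w\|_p\lesssim\|f\|_p.
$$

Summing (6) over $t\in T$ now gives

$$
\sum_{t\in T}\|U_tP_0f\|_p^p\lesssim W\int_{\mathbb R}|g(s)|^p\langle s\rangle^{-\alpha}\,ds\lesssim W\|f\|_p^p.
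$$

### Lower bound

Since $\varphi\ne0$ and the Fourier transform is injective, we can fix $b\in\mathbb R$, depending only on $d$ and $\varphi$, such that

$$
\gamma:=\kappa\int_0^\infty e^{ib\rho}e^{-2\rho}\varphi(\rho)\rho^{d-1}\,d\rho\ne0.
$$

(If $\varphi\ge0$, take $b=0$.) Given $s\in\mathbb R$, we test on the radial function $f=k_{-s}$. By (4), for every $t$,

$$
\int_{\mathbb R^d}(U_tP_0f)\,k_{b+s-t}\,dx=\gamma.
$$

Hölder's inequality and (3) give

$$
\|U_tP_0f\|_p^p\ge|\gamma|^p\,\|k_{b+s-t}\|_{p'}^{-p}\gtrsim\langle t-s\rangle^{-\alpha},
\qquad
\|f\|_p^p\lesssim\langle s\rangle^{-\alpha}.
$$

Hence $A_0(T)\gtrsim\langle s\rangle^\alpha\sum_{t\in T}\langle t-s\rangle^{-\alpha}$. Taking the supremum over $s$ completes the proof. ∎

## 4. Proof of Theorem 1

Let $j\ge1$, $\delta=2^{-j}$ and $M=M_\delta(E)$. We claim that every $\delta$-discretization $E_j$ of $E$ satisfies

$$
M\lesssim W_\delta(E_j)\lesssim jM. \tag{8}
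$$

*The first inequality.* Let $I$ be an interval that meets $E$, with $\delta\le|I|\le1$, and pick $s\in E\cap I$. By maximality, each point of $E\cap I$ is within $\delta$ of some $t\in E_j$, and this $t$ satisfies $|t-s|\le2|I|$. So at least $\frac12N(E\cap I,\delta)$ points of $E_j$ lie within $2|I|$ of $s$. Since $s\ge1$, each contributes at least $(3|I|)^{-\alpha}$ to the sum defining $W_\delta(E_j)$. Now take the supremum over $I$.

*The second inequality.* Fix $s\in\mathbb R$. List the points of $E_j$ as $t_1,\dots,t_n$ in order of nondecreasing distance from $s$, and note that $n\le2^j+1$. Put

$$
\ell_m=\min\{1,\ 2(\delta+|t_m-s|)\}\in[\delta,1].
$$

The points $t_1,\dots,t_m$ lie in an interval of length $\ell_m$, namely $[1,2]$ or an interval centered at $s$. An interval of length $\delta$ contains at most two of them, so $m\le2M\ell_m^\alpha$. Since $|s|\le|t_m-s|+2$,

$$
\Big(\frac{\delta+|s|}{\delta+|t_m-s|}\Big)^\alpha
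\le\Big(1+\frac2{\delta+|t_m-s|}\Big)^\alpha
\le\Big(\frac5{\ell_m}\Big)^\alpha
\le\frac{2\cdot5^\alpha M}{m}.
$$

As $\sum_{m\le n}1/m\lesssim j$, this proves (8).

Theorem 2 and (8) give

$$
M_{2^{-j}}(E)\lesssim A_j(E_j)\lesssim j\,M_{2^{-j}}(E), \tag{9}
$$

uniformly in $E$, $j$ and the choice of $E_j$. The quantity $M_\delta(E)\ge1$ is monotone in $\delta$, so the limit superior defining $\nu_E^\sharp(\alpha)$ can be computed along $\delta=2^{-j}$. Thus the right side of (9) is $O\big(2^{j(\nu_E^\sharp(\alpha)+p\varepsilon)}\big)$ for every $\varepsilon>0$, while the left side obeys no such bound for any $\varepsilon<0$. Taking $p$-th roots proves both assertions of Theorem 1. ∎

## 5. Remarks

**Remark 1.** Both sides of (9) are attained. If $E$ is a single point, then $W_\delta(E)\approx M_\delta(E)=\delta^{-\alpha}$. If $E=[1,2]$ and $p=2d/(d-1)$, then $\alpha=1$ and $M_{2^{-j}}(E)\approx2^j$. In that case the choice $s=1$ gives $W_{2^{-j}}(E_j)\gtrsim j2^j$.

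**Remark 2.** The degenerate case $d=1$, where $a=\alpha=0$, follows in the same way on replacing the profile $e^{-\rho}$ by $\rho e^{-\rho}$. Then

$$
k_t(x)=\frac1{2\pi}\sum_\pm\big(1-i(t\pm x)\big)^{-2},
$$

which plainly satisfies Lemma 3. Divide $\widehat\psi$ by $\rho^2$ and multiply the integrand defining $\gamma$ by $\rho^2$. Formula (5) and the arguments of Sections 3 and 4 then hold unchanged.
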